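# Thick points of the Cauchy process from Kac's moment formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Daviaud's theorems on the maximal occupation measure and the thick points of the Cauchy process. Each point is weighted by one high power of the time spent near it. All the required estimates then follow from Kac's moment formula and the logarithmic singularity of the potential kernel.

## 1. Introduction

Let $X$ be the Cauchy process on $\mathbb R$ started at $0$, with transition density $p_t(x)=t/(\pi(t^2+x^2))$. Write
$$\mu_t(A)=\int_0^t 1_A(X_u)\,du,\qquad I(x,\varepsilon)=(x-\varepsilon,x+\varepsilon).$$
Let $\dim$ denote Hausdorff dimension, with $\dim\varnothing=0$.

**Theorem.**

(i) *Almost surely, for every $t\in(0,\infty)$,*
$$\lim_{\varepsilon\to0}\ \sup_{x\in\mathbb R}\frac{\mu_t(I(x,\varepsilon))}{\varepsilon(\log\varepsilon)^2}=\frac2\pi .$$

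(ii) *Let $0\le a\le 2/\pi$. Almost surely, for every $t\in(0,\infty)$,*
$$\dim\Big\{x:\ \lim_{\varepsilon\to0}\frac{\mu_t(I(x,\varepsilon))}{\varepsilon(\log\varepsilon)^2}=a\Big\}=1-\frac{a\pi}2 .$$

The null sets do not depend on $t$. We may therefore take $t$ to be the exit time from $(-1,1)$, which is almost surely positive and finite. This gives Theorems 1.1 and 1.2 of Daviaud [3].

### Previous proofs

Dembo, Peres, Rosen and Zeitouni [4] proved the analogous theorem for planar Brownian motion, by a multiscale second moment method for the numbers of excursions across concentric annuli.

Daviaud's proof is the only one I know for the Cauchy process. It realizes $X$ as the trace of planar Brownian motion on a line. For the upper bounds, it computes the Green function of an interval by conformal mapping. For the lower bounds, it imports from [5] a dimension estimate for points with prescribed excursion counts, and adapts the argument of [5] that converts those counts into occupation times.

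Jego [7] later gave a streamlined treatment of thick points of random walks, using Eisenbaum's isomorphism with the Gaussian free field. For planar Brownian motion, measures on thick points were constructed by Bass, Burdzy and Khoshnevisan [1], and in the whole subcritical range by Aïdékon, Hu and Shi [9] and by Jego [8]. These constructions give finer information, and use the excursions or the circle local times of Brownian motion.

### What is new

The contribution is the proof of the lower bounds. It uses no excursions, hitting estimates, Brownian representation or isomorphism theorem, and no result from the papers above. It has three ingredients.

1. A point $x$ is weighted by a power, of order $\log(1/\varepsilon)$, of the time spent in $I(x,\varepsilon)$. Kac's formula evaluates such moments up to a constant factor.
2. A potential spread over a small interval shifts the potential kernel on that interval by an explicit constant, up to a bounded error (Lemma 1).
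3. This one lemma gives both concentration at every scale and the two-point estimate (Lemma 2). In the latter, the shift cancels the exponential part of the correlation between the two weights.

The surrounding scheme is standard. Truncating a weighted second moment to points that behave typically under the weight follows Berestycki's treatment of Gaussian multiplicative chaos [2]. The covering argument and the use of scaling with a zero–one law follow [3, 4], and are given in full.

Apart from basic measure theory and the Markov property, we quote only Blumenthal's zero–one law and the energy criterion [10, Theorem 4.27]. The latter says that a Borel set has dimension at least $\beta$ if it carries a probability measure $\nu$ with
$$\mathcal E_\beta(\nu):=\iint|x-y|^{-\beta}\,\nu(dx)\,\nu(dy)<\infty .$$

## 2. Notation and Kac's formula

For $s\ge0$, let $J(x,s)=I(x,e^{-s})$ and let $\rho_{x,s}$ be the uniform probability density on $J(x,s)$. Put
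$$L_t(f)=\pi\int_0^t f(X_u)\,du,\qquad \ell_t(x,s)=L_t(\rho_{x,s}),\qquad T_t(\alpha)=\Big\{x:\lim_{s\to\infty}\frac{\ell_t(x,s)}{s^2}=\alpha\Big\}.$$
With $\varepsilon=e^{-s}$ and $\alpha=a\pi/2$, the theorem says that
$$\sup_x\ell_t(x,s)/s^2\to1\qquad\text{and}\qquad\dim T_t(\alpha)=1-\alpha\quad(0\le\alpha\le1).$$

We use the scales $S=\{\sqrt j:j=1,2,\dots\}$. This set contains the positive integers, and its gaps near $s$ are $O(1/s)$. To interpolate between scales, note that
$$J(x,u)\subset J(z,s)\quad\Longrightarrow\quad\rho_{x,u}\le e^{u-s}\rho_{z,s}.\tag{1}$$

Let $\zeta$ be an independent exponential time of mean $1$. **From now on, $L=L_\zeta$ and $\ell=\ell_\zeta$.** We write $\mathbb E_y$ for expectation when $X_0=y$, and $\mathbb E=\mathbb E_0$. The positive constants $c,C$ may change from line to line. They never depend on locations or scales.

### The potential kernel

We have
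$$Uf(y):=\mathbb E_yL(f)=\int g(y-z)f(z)\,dz,\qquad g(x)=\int_0^\infty\frac{te^{-t}}{t^2+x^2}\,dt .$$
The function $g$ is positive, even and decreasing in $|x|$. Replacing $e^{-t}$ by $1_{\{t\le1\}}$ changes the last integral by $O(1)$ and turns it into $\frac12\log(1+x^{-2})$. Hence
$$g(x)=\log^+(1/|x|)+O(1).\tag{2}$$
It follows that
$$U\rho_{x,s}(y)=\min\{s,\ \log^+(1/|x-y|)\}+O(1).\tag{3}$$
Indeed, if $|x-y|\ge2e^{-s}$, then $|y-z|/|y-x|\in[\frac12,\frac32]$ for $z\in J(x,s)$. Otherwise $y-z=e^{-s}v$, where $v$ ranges over an interval of length $2$ in $[-3,3]$, and $g(y-z)=s-\log|v|+O(1)$.

### Kac's formula

For a bounded function $V$, define
$$U_Vf(y)=\pi\,\mathbb E_y\int_0^\zeta e^{L_t(V)}f(X_t)\,dt,\qquad h_V(y)=\mathbb E_ye^{L(V)} .$$
Thus $U_0=U$, $h_0=1$ and $U_V1=\pi h_V$. For $f_1,\dots,f_m\ge0$, Kac's moment formula (see [6]) reads
$$\mathbb E_y\Big[e^{L(V)}\prod_{i=1}^mL(f_i)\Big]=\sum_\sigma U_V\Big(f_{\sigma(1)}U_V\big(f_{\sigma(2)}\cdots U_V(f_{\sigma(m)}h_V)\big)\Big)(y),$$
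where $\sigma$ runs over all permutations. To prove it, write the product as an integral over $m$ times, order the times, and apply the Markov property at each of them.

Bounding the nested expression from the inside out gives
$$\mathbb E_y\Big[e^{L(V)}\prod_{i=1}^mL(f_i)\Big]\le\|h_V\|_\infty\sum_\sigma U_Vf_{\sigma(1)}(y)\prod_{i=2}^m\ \sup_{\{f_{\sigma(i-1)}>0\}}U_Vf_{\sigma(i)} .\tag{4}$$
When $V=0$, the reverse inequality holds with infima in place of suprema.

In particular, (3) and (4) give $\mathbb E_y\ell(x,s)^m\le m!\,(s+C)^m$. So for each $q\in(0,1)$ and all sufficiently large $s$,
$$\sup_{x,y}\ \mathbb E_ye^{q\ell(x,s)/s}\le\sum_{m\ge0}q^m(1+C/s)^m\le C_q .\tag{5}$$

## 3. Upper bounds

Fix an integer $N\ge1$. For $s\in S$, let $Z_s=(e^{-s}/s)\mathbb Z\cap[-N-1,N+1]$.

Given a large $u$, let $s$ be the largest element of $S$ with $s\le u-2/u$. Then $u-s=O(1/u)$ and $e^{s-u}+1/s\le1$. So for every $x\in[-N,N]$ there is $z\in Z_s$ with $J(x,u)\subset J(z,s)$. By (1),
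$$\ell_N(x,u)/u^2\le(1+O(1/u))\,\ell_N(z,s)/s^2.\tag{6}$$

For $b>0$, let $Z_s(b)=\{z\in Z_s:\ell_N(z,s)\ge bs^2\}$. The event $\{\zeta>N\}$ is independent of $X$ and has positive probability. Hence (5) and Markov's inequality give $\mathbb E|Z_s(b)|\le Cse^{(1-qb)s}$ for large $s$, with $C=C(N,q)$. Taking $q$ close to $1$, we obtain, for each $\gamma>1-b$,
$$\sum_{s\in S}|Z_s(b)|\,e^{-\gamma s}<\infty\quad\text{a.s.}\tag{7}$$

First take $b>1$ and $\gamma=0$. Then $Z_s(b)$ is eventually empty, so (6) gives
$$\limsup_{u\to\infty}\ \sup_{|x|\le N}\ell_N(x,u)/u^2\le b.$$

Next take $0<b<\alpha\le1$. By (6), every $x\in[-N,N]$ with $\limsup_u\ell_N(x,u)/u^2\ge\alpha$ belongs to $\bigcup_{z\in Z_s(b)}J(z,s)$ for arbitrarily large $s\in S$. By (7), the set of such points has dimension at most $1-b$.

For any $t$, there is an integer $N\ge t$ with $X([0,t])\subset[-N+1,N-1]$, and $\ell_t\le\ell_N$. Let $b\downarrow1$ in the first case and $b\uparrow\alpha$ in the second, along sequences. For each $\alpha\in(0,1]$ we find that almost surely, for all $t$,
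$$\limsup_{u\to\infty}\ \sup_x\ell_t(x,u)/u^2\le1,\qquad\dim T_t(\alpha)\le1-\alpha.\tag{8}$$

## 4. The two lemmas

**Lemma 1.** *There is $s_0\ge4$ with the following property. Let $x\in[1,2]$, $s\ge s_0$, $\theta\in[-1,\frac12]$ and $V=\theta\rho_{x,s}/s$. Let $f$ be a bounded probability density vanishing outside $J=J(x,s)$. Then $\|h_V\|_\infty\le C$, $U_Vf(0)\le C$, and*
$$U_Vf=Uf+\frac{\theta}{1-\theta}\,s+O(1)\qquad\text{on }J.$$
*All constants are absolute.*

*Proof.* The bound on $h_V$ follows from (5) with $q=\frac12$. Since $U_V1=\pi h_V$, the function $w=U_Vf-Uf$ is bounded. Put $M=\sup_J|w|$. The identity
$$e^{L_t(V)}=1+\pi\int_0^tV(X_u)\,e^{L_t(V)-L_u(V)}\,du$$
and the Markov property give the resolvent equation $w=U(V\,U_Vf)$.

Write $\langle\cdot\rangle$ for the average over $J$. For $y\in J$, put $r_y(z)=g(y-z)-s$. By (2) and the local square integrability of the logarithm, $\langle r_y^2\rangle\le C$. By Jensen's inequality, the function $r=Uf-s=\int f(y)r_y\,dy$ also satisfies $\langle r^2\rangle\le C$.

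For $y\in J$, the resolvent equation and Cauchy–Schwarz now give
$$w(y)=\frac\theta s\big\langle(s+r_y)(s+r+w)\big\rangle=\theta s+\theta\langle w\rangle+O(1+M/s).$$
Average over $y$, solve for $\langle w\rangle$, and substitute back. This yields
$$w(y)=\frac{\theta}{1-\theta}\,s+O(1+M/s),\qquad y\in J.$$
In particular $M\le s+C(1+M/s)$. Thus $M=O(s)$ if $s_0$ is large, and the error term is $O(1)$.

Finally, $g\le g(\frac12)$ on $J$, so the resolvent equation gives
$$U_Vf(0)\le g(\tfrac12)\big(1+\langle s+r+w\rangle/s\big)\le C.\qquad\square$$

Fix $\alpha\in(0,1)$. Constants may now depend on $\alpha$. Let $k$ be a large integer, put $n=k/\alpha$, and define the weights
$$W_x=\frac{\ell(x,n)^{k+1}}{(k+1)!\;n^k},\qquad x\in[1,2].$$
The choice $k=\alpha n$ gives $(1+v/n)^k\le e^{\alpha v}$ for all $v\ge-n$.

**Lemma 2.** *The following estimates hold uniformly in large $k$ and in $x,y\in[1,2]$.*

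(a) $\mathbb EW_x\ge c$.

(b) *For $s_0\le s\le n$,*
$$\mathbb E\big[W_x;\ |\ell(x,s)-\alpha s^2|>s^{7/4}\big]\le Ce^{-s^{1/4}}.$$

(c) *Let $d=\min\{n,\log(1/|x-y|)\}$. Then $\mathbb E[W_xW_y]\le C(d+1)e^{2\alpha d}$. Moreover, if $s=\lfloor d\rfloor-1\ge s_0$, then*
$$\mathbb E\big[W_xW_y\,e^{-\ell(x,s)/s}\big]\le Cs.$$

*Proof.* (a) By (3) and the reverse form of (4),
$$\mathbb EW_x\ge g(3)(1-C/n)^k\ge c.$$

(b) Apply (4) with $V=\theta\rho_{x,s}/s$ and $k+1$ copies of $\rho_{x,n}$. By Lemma 1 and (3),
$$\mathbb E\big[W_xe^{\theta\ell(x,s)/s}\big]\le C\Big(1+\frac{\theta s/(1-\theta)+C}{n}\Big)^k\le C\exp\Big(\frac{\alpha\theta s}{1-\theta}\Big).$$
Take $\theta=\pm s^{-1/2}$. Then $\theta s/(1-\theta)\le\theta s+2$, so
$$\mathbb E\Big[W_x\exp\Big(\pm\frac{\ell(x,s)-\alpha s^2}{s^{3/2}}\Big)\Big]\le C.$$
Markov's inequality gives (b).

(c) We treat $V=0$ and $V=-\rho_{x,s}/s$ together. In the second case, Lemma 1 applies to both $\rho_{x,n}$ and $\rho_{y,n}$, because
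$$|x-y|+e^{-n}\le2e^{-d}\le e^{-s}.$$

Suppose that $U_V\rho_{x,n}\le D$ on $J(x,n)$ and $U_V\rho_{x,n}\le B$ on $J(y,n)$, and that the same holds with $x$ and $y$ exchanged. Apply (4) to $k+1$ copies of each density.

Each permutation determines a word with $k+1$ letters $\mathsf x$ and $k+1$ letters $\mathsf y$, and each word arises $((k+1)!)^2$ times. The initial letter contributes at most $C$. Every later letter contributes at most $D$ if it repeats its predecessor, and at most $B$ otherwise. In particular, the first occurrence of the letter that does not begin the word contributes at most $B$.

There are $2k$ letters other than the first $\mathsf x$ and the first $\mathsf y$. For $i=2,\dots,k+1$, record whether the $i$-th $\mathsf x$ repeats its predecessor, and do the same for the $i$-th $\mathsf y$. These $2k$ binary records determine the lengths of the successive runs of $\mathsf x$ and of $\mathsf y$. Together with the initial letter, they therefore determine the word. Summing over both initial letters and all possible records, we get
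$$\mathbb E\big[W_xW_ye^{L(V)}\big]\le CB\Big(\frac{D+B}{n}\Big)^{2k}.\tag{9}$$

For $V=0$, (3) allows $D=n+C$ and $B=d+C$. This gives the first assertion.

For $V=-\rho_{x,s}/s$, Lemma 1 with $\theta=-1$ lowers both bounds by $s/2+O(1)$. Since $d\le s+2$, we may take
$$D=n-\frac s2+C,\qquad B=\frac s2+C.$$
Now $D+B=n+2C$, so the right side of (9) is at most $Cs$. $\square$

## 5. Lower bounds

Keep $\alpha\in(0,1)$ and fix $0<\beta<1-\alpha$. Call a Borel set *large* if it carries a probability measure $\nu$ with $\mathcal E_\beta(\nu)<\infty$.

### Step 1. With positive probability, $T_\zeta(\alpha)$ is large

Let $s_1\ge s_0$. For $n=k/\alpha$, define
$$K_n=\big\{x\in[1,2]:\ |\ell(x,s)-\alpha s^2|\le s^{7/4}\ \text{ for all }s\in S\cap[s_1,n]\big\},$$
$$\nu_n(dx)=W_x1_{K_n}(x)\,dx.$$

Since $\mathbb P(X_u=X_v)=0$ for $u\ne v$, Fubini's theorem shows that $\mu_\zeta$ almost surely has no atoms. Hence $\ell(\cdot,s)$ is continuous, and the sets $K_n$ are compact. They decrease to a compact set $K$. By (1), and because the gaps of $S$ tend to zero, $K\subset T_\zeta(\alpha)$.

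The series $\sum_{s\in S}e^{-s^{1/4}}$ converges. By Lemma 2(a) and (b), we can therefore fix $s_1$, independently of $n$, so that
$$\mathbb E\,\nu_n(K_n)\ge c>0.\tag{10}$$

Choose $\delta>0$ with $\alpha+\beta+\delta<1$. Given $x\ne y$ in $[1,2]$, let $d$ and $s=\lfloor d\rfloor-1$ be as in Lemma 2(c). If $s\ge s_1$, then $s\in S\cap[s_1,n]$, so $x\in K_n$ implies $\ell(x,s)/s\le\alpha s+s^{3/4}$. Hence
$$\mathbb E[W_xW_y;\ x,y\in K_n]\le Cs\,e^{\alpha s+s^{3/4}}\le C|x-y|^{-\alpha-\delta}.$$
If $s<s_1$, the left side is bounded by a constant, by the first assertion of Lemma 2(c). Consequently
$$\mathbb E\,\mathcal E_\beta(\nu_n)\le C\int_1^2\!\!\int_1^2|x-y|^{-\alpha-\beta-\delta}\,dx\,dy\le C.\tag{11}$$

For compact $F\subset[1,2]$, let $\operatorname{Cap}F\in[0,1]$ be the supremum of $1/\mathcal E_\beta(\nu)$ over probability measures $\nu$ on $F$, with $\operatorname{Cap}\varnothing=0$. Probability measures on $[1,2]$ form a weakly compact set, on which $\mathcal E_\beta$ is lower semicontinuous. Thus $\operatorname{Cap}$ is upper semicontinuous on compact sets. In particular it is measurable, and $\operatorname{Cap}K_n\downarrow\operatorname{Cap}K$.

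By definition, $\nu_n(K_n)^2\le\operatorname{Cap}(K_n)\,\mathcal E_\beta(\nu_n)$. Cauchy–Schwarz, (10) and (11) give
$$\mathbb E\operatorname{Cap}K_n\ge\frac{(\mathbb E\,\nu_n(K_n))^2}{\mathbb E\,\mathcal E_\beta(\nu_n)}\ge c.$$
By bounded convergence, $\mathbb E\operatorname{Cap}K>0$. So $K$, and hence $T_\zeta(\alpha)$, is large with positive probability.

### Step 2. Almost surely, $T_t(\alpha)$ is large for every $t>0$

Let $A_t$ be the event that $T_t(\alpha)$ is large. It is the projection of a Borel set of pairs (path up to time $t$, measure), so it is measurable after completion. The same reasoning applies to the event that $\bigcap_{t\ge r}T_t(\alpha)$ is large, since monotonicity in $t$ reduces this intersection to a countable one.

The process $X'_u=X_{tu}/t$ is again a Cauchy process, and $\ell'_1(x,s)=\ell_t(tx,s-\log t)$ for large $s$. Thus $T'_1(\alpha)=t^{-1}T_t(\alpha)$, and $p=\mathbb P(A_t)$ does not depend on $t$. Since $\zeta$ is independent of $X$, Step 1 gives $p>0$.

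The event that $A_{1/m}$ occurs for infinitely many integers $m$ has probability at least $p$. By Blumenthal's zero–one law, it has probability $1$. It therefore suffices to prove, for each fixed $r>0$, that
$$\bigcap_{t\ge r}T_t(\alpha)\ \text{ is large almost surely on }A_r.\tag{12}$$

Condition on the path up to time $r$, and fix $x\ne X_r$ and an integer $N>r$. The conditional mean of $\ell_N(x,j)-\ell_r(x,j)$ is at most $e^NU\rho_{x,j}(X_r)$, which is bounded in $j$ by (3). So, almost surely,
$$\sum_{j\ge1}j^{-2}\big(\ell_N(x,j)-\ell_r(x,j)\big)<\infty.$$
By (1), this implies $\ell_N(x,s)-\ell_r(x,s)=o(s^2)$ as $s\to\infty$.

If the conditioned path belongs to $A_r$, choose a probability measure $\nu$ on $T_r(\alpha)$ with $\mathcal E_\beta(\nu)<\infty$. It has no atom at $X_r$. By Fubini's theorem, almost surely the preceding $o(s^2)$ estimate holds for $\nu$-almost every $x$ and all $N$. Thus $\nu$ is carried by $\bigcap_{t\ge r}T_t(\alpha)$, which proves (12).

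### Step 3. Conclusion

Apply the energy criterion and let $\beta\uparrow1-\alpha$ along a sequence. Almost surely, $\dim T_t(\alpha)\ge1-\alpha$ for all $t>0$. Together with (8), this proves (ii) for $0<\alpha<1$.

The case $\alpha=1$ is contained in (8). For $\alpha=0$, the set $T_t(0)$ contains every point outside the closure of the bounded set $X([0,t])$, so it has dimension $1$.

Finally, almost surely $T_t(\alpha)$ is nonempty for all $t>0$ and all rational $\alpha\in(0,1)$. Hence
$$\liminf_{s\to\infty}\ \sup_x\ell_t(x,s)/s^2\ge1.$$
Together with (8), this proves (i). $\blacksquare$

## 6. Remarks

**Variants.** Section 3 bounds the dimension of the set where the upper limit is at least $a$. So (ii) remains true if $\lim$ is replaced by $\limsup$ or $\liminf$, or if "$=a$" is replaced by "$\ge a$", as in [3].

**Planar Brownian motion.** With the same normalization $L_t$, the kernel of planar Brownian motion is the Bessel function $g(x)=K_0(\sqrt2|x|)$, which also satisfies (2). Replace intervals by discs, $[1,2]$ by a closed disc of diameter $1$ at distance $1$ from the origin, and Cauchy scaling by Brownian scaling. Lemmas 1 and 2 keep their proofs, now for $0<\alpha<2$. The grid in Section 3 has $O(s^2e^{2s})$ points, and the integral in (11) converges when $\alpha+\beta+\delta<2$. The same argument thus gives the maximal thickness $2$ and the spectrum $2-\alpha$ of [4], in the normalization $\varepsilon^2(\log\varepsilon)^2$.
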